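\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\partial}
\newcommand{\Sg}{\Sigma}
\newcommand{\ip}{\,\lrcorner\,}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\{#1\}}

\title[Laplacian flow with conical singularities]{The $G_2$-Laplacian flow with conical singularities: a sharp criterion for existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which isolated conical singularities can be carried along the Laplacian flow of closed $G_2$-structures. Modulo diffeomorphisms, the flow exists for all conically singular data if and only if every eigenvalue of the Laplacian on coclosed primitive $(1,1)$-forms of the link exceeds $12$. Such cones are also dynamically stable. The Bryant--Salamon cone over $S^3\times S^3$ meets the criterion. For the cones over $\mathbb{CP}^3$ and the flag manifold, generic data admit no conically singular flow, for any length of time and at any rate.
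\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{$G_2$-cone} we mean the torsion-free cone $(C,\vp_C)$ over a compact nearly K\"ahler $6$-manifold $\Sg$ with $\mathrm{Ric}=5g$, other than the round sphere. Put
\[
\mu(\Sg):=\inf\{\mu : \Delta\eta=\mu\eta \text{ for some coclosed primitive $(1,1)$-form }\eta\ne0\},
\]
and call $C$ \emph{stable} if $\mu(\Sg)>12$. This one number decides whether the Laplacian flow can preserve a singularity modelled on $C$. Conically singular (CS) structures and CS flows are defined in \S\ref{ss:CS}.

\begin{thm}\label{thm:main}
Let $M$ have finitely many conical singularities, modelled on $G_2$-cones with links $\Sg_1,\dots,\Sg_m$.
\begin{itemize}
\item[(a)] If all the cones are stable, there is $\nu_0>0$, depending only on the cones, such that for $0<\nu<\nu_0$ every closed CS $G_2$-structure of rate $\nu$ is the initial value of a CS flow of rate $\nu$.
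\item[(b)] If some cone is not stable, then for every $\nu>0$ an open and dense set of closed CS $G_2$-structures of rate $\nu$ admit no CS flow of rate greater than $\nu/2$.
\item[(c)] If $b_2(\Sg_i)>0$ for some $i$, then for every $\nu>0$ an open and dense set of closed CS $G_2$-structures of rate $\nu$ admit no CS flow of any positive rate.
\end{itemize}
\end{thm}

The non-existence statements are local. They exclude solutions on an arbitrarily small neighbourhood of the singular point and an arbitrarily short time interval.

On the homogeneous $S^3\times S^3$ there is no coclosed primitive $(1,1)$-eigenform with eigenvalue in $[0,12]$; see \cite{MS}, \cite[\S6]{KL} and \cite{Sch}. The other two homogeneous links have $b_2>0$. The three Bryant--Salamon cones \cite{BS} therefore behave as follows.

\begin{cor}
Singularities modelled on the cone over $S^3\times S^3$, or on its quotients with smooth link, can always be carried along the flow. Singularities modelled on the cones over $\mathbb{CP}^3$ and $\mathrm{SU}(3)/T^2$ generically cannot.
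\end{cor}

Stable cones also attract nearby solutions. In the next theorem the initial structure need not converge to $\vp_C$ at the vertex.

\begin{thm}\label{thm:stab}
Let $C$ be stable, $0<\nu<\nu_0$ and $k\ge2$. There are $\epsilon_0,K>0$ with the following property. Let $\vp_0$ be a smooth closed $G_2$-structure on $C$ with
\[
r^j|\nabla^j(\vp_0-\vp_C)|\le\epsilon\le\epsilon_0\qquad(j\le k+3).
\]
Then \eqref{eq:flow} has a solution on $C\times[0,\infty)$ with $\vp(0)=\vp_0$ and
\[
r^j|\nabla^j(\vp(t)-\vp_C)|\le K\epsilon\Big(\frac{r^2}{r^2+t}\Big)^{\nu/2}\qquad(j\le k+1).
\]
In particular the singularity is modelled on $C$ for every $t>0$. Moreover:
\begin{itemize}
\item[(i)] If $r^j|\nabla^j(\vp_0-\vp_C)|=O(r^\lambda)$ as $r\to\infty$ for $j\le k+3$ and some $\lambda\in[-1,0)$, then $\sup_C|\vp(t)-\vp_C|=O(t^{\lambda/2})$.
\item[(ii)] If $\vp_0$ is itself conical, then the solution is an expanding soliton, with singularity $C$ and asymptotic cone $\vp_0$.
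\end{itemize}
\end{thm}

The existence results have three limitations. As in DeTurck's method, we solve the flow modulo a time-dependent vector field, and we do not show that this field is complete near the singular points. The solutions are of class $C^{k+1}$ in space, for any $k$ chosen in advance. Finally, we do not prove uniqueness. The non-existence results allow the vector field, so they apply in particular to the unmodified flow.

\subsection{Background and motivation}

Bryant's Laplacian flow $\dd_t\vp=\Delta_\vp\vp$ \cite{Bry} deforms a closed $G_2$-structure within its cohomology class, and is meant to find metrics with holonomy $G_2$. On compact manifolds, short-time existence is due to Bryant and Xu \cite{BX}. Lotay and Wei proved derivative estimates and the stability of torsion-free structures \cite{LW1,LW2}. Khan \cite{Khan} recently proved existence and uniqueness for asymptotically conical data, and asked in \cite[\S1.4]{Khan} whether there is a corresponding flow of conically singular structures. Theorem \ref{thm:main} answers this question for singularities modelled on any torsion-free cone. The answer depends on the cone, whereas the asymptotically conical theorem does not.

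There are good reasons to want such a flow. Conical points are expected at the boundary of moduli spaces of $G_2$-manifolds \cite{KL}, and they are important in M-theory \cite{AW}. To our knowledge no compact holonomy $G_2$ space with isolated conical singularities is known, and a flow would be a natural tool for producing one. Noncompact examples with a singularity modelled on the cone over $S^3\times S^3$ were found by Foscolo, Haskins and Nordstr\"om \cite{FHN}. Our hypotheses on the ends of $M$ allow such examples. Theorem \ref{thm:main} says that the flow is available for this cone, but not for the cone over $\mathbb{CP}^3$.

Flows that preserve conical singularities have been constructed under stability hypotheses by Behrndt \cite{Beh} for Lagrangian mean curvature flow, and by Vertman \cite{Ver} and Kr\"oncke--Vertman \cite{KV} for Ricci--DeTurck flow. The tangential stability condition of \cite{KV} fails for all three Bryant--Salamon cones, since their links are linearly unstable Einstein manifolds \cite{SWW}. Our criterion is specific to closed $G_2$-structures, and it is necessary as well as sufficient. The threshold $12$ is familiar from the elliptic deformation theory of Karigiannis and Lotay \cite{KL} and from deformations of nearly K\"ahler structures \cite{MS}. Smooth expanders coming out of closed cones were constructed by Haskins, Juneman and Nordstr\"om \cite{HJN}. Those in Theorem \ref{thm:stab} retain a singular point.

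\subsection{Strategy of the proof}

\subsubsection{The direct approach}
Following \cite{BX} and \cite{Khan}, we work with $2$-form potentials. The linearized flow at a cone is then equivalent to the heat equation $\dd_t\alpha+\Delta\alpha=f$, with $d\alpha$ the variation of $\vp$. Near the vertex, solutions expand in homogeneous harmonic $2$-forms \cite{Che}. A term of size $r^\gamma$ with $\gamma\le1$ may perturb $\vp$ by $r^{\gamma-1}$, which does not decay at the vertex. Such \emph{low modes} exist on every cone, so the heat equation alone does not give a CS solution.

\subsubsection{Removing the low modes}
On a stable cone every low mode is the sum of a closed form and a form $X\ip\vp_C$. Its exterior derivative is thus a Lie derivative of $\vp_C$. We remove these terms by a change of gauge that is built from the solution itself, one radius at a time. The result is a right inverse of the linearized flow in scale-invariant spaces. Its bound is independent of the time interval, which also gives Theorem \ref{thm:stab}.

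\subsubsection{The obstruction}
An eigenform with $\mu\le12$ gives a low mode that no diffeomorphism can remove. Along a CS flow its coefficient must vanish at the vertex at all times, and this is one boundary condition too many. Pairing with a singular solution of the adjoint equation turns it into a constraint on the initial data, which generic data violate.

\subsection{Outline of the paper}
Section \ref{s:prelim} contains the definitions and the linearization of the torsion. Section \ref{s:harm} describes the low modes. Theorem \ref{thm:main}(a) is proved in \S\ref{s:exist}, Theorem \ref{thm:stab} in \S\ref{s:stab}, and Theorem \ref{thm:main}(b),(c) in \S\ref{s:non}. Appendix \ref{app} proves the weighted estimate for the heat equation on a cone that is used in all three arguments.

\subsection{Open questions and further directions}
The main remaining question for stable cones is whether the CS flow is unique up to diffeomorphism. It would also be useful to compute $\mu(\Sg)$ for all known links, and to describe what replaces the CS flow when $b_2(\Sg)>0$. In that case the obstruction perturbs $\vp_C$ at order $r^{-1}$. This is also the rate at which the asymptotically conical steady solitons of Haskins and Nordstr\"om \cite{HN} approach the cone over the flag manifold, so those solitons may model an instantaneous change of topology.

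\section{Preliminaries}\label{s:prelim}

\subsection{$G_2$-structures}
A $G_2$-structure $\vp$ splits $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$, where $\Lambda^2_7$ consists of the forms $X\ip\vp$. It also splits each $3$-form as
\[
\theta=h(\theta)\vp+\star(a(\theta)\wedge\vp)+\theta_{27},
\]
with $h(\theta)$ a function and $a(\theta)$ a $1$-form. Write $\tau(\vp)=-\star d\star\vp=d^*\vp$. For closed $\vp$ we have
\begin{equation}\label{eq:bryant}
\Delta_\vp\vp=d\tau,\qquad d^*\tau=0,\qquad h(d\tau)=\tfrac17|\tau|^2,\qquad a(d\tau)=0;
\end{equation}
see \cite{Bry}. The symbol $\Delta$ always denotes the Hodge Laplacian, and $*$ denotes a contraction of tensors. The following lemma is a potential-level form of the linearization in \cite{BX}.

\begin{lem}\label{lem:lin}
At a closed $G_2$-structure $\vp$,
\begin{equation}\label{eq:lin}
D\tau_\vp(\theta)=-d^*\theta+V(\theta)\ip\vp+c_0\,d\,a(\theta)+\tau*\theta .
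\end{equation}
Here $c_0$ is a universal constant, and $V(\theta)\ip\vp$ is a universal linear combination of $\nabla h(\theta)\ip\vp$ and $\pi_7\,d\,a(\theta)$.
\end{lem}

\begin{proof}
The variation of $\star\vp$ is $\star(\frac43h\vp+\star(a\wedge\vp)-\theta_{27})$ by \cite[Proposition 10.3.5]{Joy}. The variation of the outer Hodge star contributes $\tau*\theta$. Hence
\[
D\tau_\vp(\theta)=-d^*\theta+\tfrac73d^*(h\vp)+2d^*\!\star(a\wedge\vp)+\tau*\theta .
\]
Now $d^*(h\vp)=-\nabla h\ip\vp+h\tau$ and $d^*\!\star(a\wedge\vp)=-\star(da\wedge\vp)$. The map $\beta\mapsto\star(\beta\wedge\vp)$ is a scalar on each of $\Lambda^2_7$ and $\Lambda^2_{14}$, so the last expression is a linear combination of $da$ and $\pi_7da$.
\end{proof}

\subsection{Laplacian flow}
We consider closed $G_2$-structures $\vp(t)$ and vector fields $W(t)$ satisfying
\begin{equation}\label{eq:flow}
\dd_t\vp=\Delta_\vp\vp+\cL_W\vp=d\big(\tau(\vp)+W\ip\vp\big).
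\end{equation}
Pulling back along the flow of $-W$, wherever it is defined, gives a solution with $W=0$. By diffeomorphism invariance, $\dd_t\tau=D\tau_\vp(d\tau)+\cL_W\tau$. Together with \eqref{eq:bryant} and \eqref{eq:lin}, this gives
\begin{equation}\label{eq:tau}
\dd_t\tau+\Delta_\vp\tau=\cL_W\tau+\tau*\nabla\tau .
\end{equation}

\subsection{Conically singular $G_2$-structures}\label{ss:CS}
The manifold $M$ denotes the regular part of the singular space. It comes with finitely many disjoint ends, each identified with the region $\{r<1\}$ of a $G_2$-cone $C_i$. Fix a smooth function $0<\rho\le1$ that equals $r$ where $r\le\frac12$, is at least $\frac12$ elsewhere, and equals $1$ off these ends.

A smooth closed $G_2$-structure $\vp_0$ is \emph{CS of rate $\nu>0$} if
\[
|\nabla^j(\vp_0-\vp_{C_i})|=O(r^{\nu-j})\quad\text{as }r\to0,\text{ for all }i,j,
\]
the metric $\rho^{-2}g_{\vp_0}$ is complete with bounded geometry, and each $\rho^j|\nabla^j\vp_0|$ is bounded. Bounded geometry means a positive injectivity radius and bounds on all derivatives of the curvature. Thus the singular space may be compact, or it may have further ends that are asymptotically conical, locally conical or cylindrical. We topologize the CS structures of rate $\nu$ by the quantities $\sup\rho^{j-\nu}|\nabla^j(\vp-\vp')|$, $j\ge0$.

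\subsection{Function spaces}
On $C$ itself we take $\rho=r$. For a tensor $S$ put
\[
|S|_{k;x}=\sum_{j\le k}\rho(x)^j\sup|\nabla^jS|+\rho(x)^{k+1/2}[\nabla^kS]_{1/2}.
\]
The supremum and the H\"older seminorm are taken over the ball about $x$ whose radius is a fixed small multiple of $\rho(x)$. For a positive weight $w(x,t)$, let $C^k_w$ be the Banach space of continuous time-dependent tensors with
\[
\|S\|_{k,w}:=\sup_{x,t}\,w(x,t)^{-1}|S(t)|_{k;x}<\infty .
\]
No H\"older continuity in $t$ is required. The letter $K$ denotes constants that may change from line to line.

\begin{defn}
A \emph{CS flow of rate $\nu$} from $\vp_0$ is a classical solution $(\vp,W)$ of \eqref{eq:flow} on $M\times[0,T]$, for some $T>0$, with $\vp(0)=\vp_0$ and
\[
\vp-\vp_0\in C^{k+1}_{\rho^\nu},\qquad W\in C^k_{\rho^{\nu-1}}\qquad\text{for some }k\ge2.
\]
\end{defn}

Fix a background $\vp$ that is either $\vp_0$ or $\vp_C$, and set
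\[
N(\theta,W)=\tau(\vp+\theta)-\tau(\vp)-D\tau_\vp(\theta)+W\ip\theta .
\]
This has the form $\theta*\nabla\theta+\theta*\theta*\nabla\vp+W*\theta$, with coefficients depending smoothly on $\theta$. Write $[\theta,W]_w=\|\theta\|_{k+1,w}+\|W\|_{k,w/\rho}$. Every term of $N$ contains an undifferentiated factor of $\theta$. So, when $\|\theta\|_{k,1}$ and $\|\theta'\|_{k,1}$ are small,
\begin{align}
\|N(\theta,W)-N(\theta',W')\|_{k,w/\rho}&\le K\big(\|\theta\|_{k,1}+\|\theta'\|_{k,1}\big)[\theta-\theta',W-W']_w\notag\\
&\quad+K\big([\theta,W]_w+[\theta',W']_w\big)\|\theta-\theta'\|_{k,1}.\label{eq:N}
\end{align}

\section{Harmonic forms on $G_2$-cones}\label{s:harm}

Let $E=r\dd_r$, and trivialize tensor bundles on $C$ by radial parallel transport. On $p$-forms,
\[
\Delta=-\dd_r^2-6r^{-1}\dd_r+r^{-2}\cA_p ,
\]
where $\cA_p$ is a self-adjoint elliptic operator on $\Sg$. A form is \emph{homogeneous of rate $\gamma$} if it equals $r^\gamma e$ with $e$ radially parallel. It is then harmonic exactly when $\cA_pe=\gamma(\gamma+5)e$. Since $\Delta\ge0$ and the constant in Hardy's inequality is sharp, $\cA_p\ge-\frac{25}4$. Each eigenvalue of $\cA_p$ therefore corresponds to a unique rate $\gamma\ge-\frac52$.

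The cone is Ricci-flat, so $\Delta=\nabla^*\nabla$ on $1$-forms and $\cA_1\ge0$. The kernel of $\cA_1$ consists of parallel $1$-forms. These vanish by Obata's theorem, because $\Sg$ is not the round sphere. Consequently:
\begin{equation}\label{eq:oneforms}
\text{a homogeneous harmonic $1$-form with rate in $[-5,0]$ is zero.}
\end{equation}
Similarly, a homogeneous harmonic function with rate in $(-5,0]$ is constant.

Since $\vp_C$ is parallel, $\Delta$ commutes with the decompositions into types \cite{Joy}. For a coclosed $2$-form $\eta$ on $\Sg$ and a function $b(r)$,
\begin{equation}\label{eq:radial}
\Delta(b\eta)=-\big(b''+2r^{-1}b'\big)\eta+r^{-2}b\,\Delta_\Sg\eta .
\end{equation}
The form $b\eta$, where it is nonzero, lies in $\Lambda^2_{14}$ if and only if $\eta$ is primitive of type $(1,1)$.

Let $\cH_\gamma$ be the finite-dimensional space of homogeneous harmonic $2$-forms of rate $\gamma$.

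\begin{prop}\label{prop:modes}
Let $-\frac52\le\gamma\le1$ and $\alpha\in\cH_\gamma$.
\begin{itemize}
\item[(i)] $d^*\alpha=0$, $a(d\alpha)=0$ and $V(d\alpha)=0$.
\item[(ii)] If $\gamma\le-1$, then $\alpha=r^{\gamma+2}\eta$, where $\eta$ is a coclosed primitive $(1,1)$-form with $\Delta_\Sg\eta=(\gamma+2)(\gamma+3)\eta$. In particular $\cA_2\ge-6$, and harmonic $2$-forms on $\Sg$ are primitive of type $(1,1)$.
\item[(iii)] If $C$ is stable and $\alpha\ne0$, then $\gamma>-1$ and
\[
\alpha=X\ip\vp_C+\hat\alpha,
\]
where the vector field $X$ and the closed $2$-form $\hat\alpha$ are homogeneous of rate $\gamma$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The $1$-forms $d^*\alpha$ and $a(d\alpha)$ are harmonic of rate $\gamma-1\in[-\frac72,0]$, so they vanish by \eqref{eq:oneforms}. The harmonic function $h(d\alpha)$ has the same rate, so it is constant. Hence $V(d\alpha)=0$.

(ii) Let $Y=E\ip\alpha$. We have $\nabla E=\mathrm{Id}$, and the curvature of $C$ is annihilated by $E$. It follows that $\Delta Y=E\ip\Delta\alpha+2d^*\alpha=0$. Also $\pi_7\alpha=X\ip\vp_C$ with $X$ harmonic of rate $\gamma$. The rate of $Y$ is $\gamma+1$, so for $\gamma\le-1$ both $X$ and $Y$ vanish by \eqref{eq:oneforms}.

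Thus $\alpha=r^{\gamma+2}\eta$ with $\eta$ primitive of type $(1,1)$. This form is coclosed by (i), and \eqref{eq:radial} gives its eigenvalue. The eigenvalue is nonnegative, so $\alpha\neq0$ forces $\gamma\ge-2$, which means $\cA_2\ge-6$. A harmonic form on $\Sg$ pulls back to an element of $\cH_{-2}$, which proves the last assertion.

(iii) By (ii) we have $\gamma>-1$. Give $\cH_\gamma$ the $L^2$ inner product over $\{r=1\}$. Let $\alpha\in\cH_\gamma$ be orthogonal to all closed elements of $\cH_\gamma$ and to all elements of the form $X\ip\vp_C$. It suffices to show that $\alpha=0$.

Since $\pi_7\alpha\in\cH_\gamma$, orthogonality gives $\pi_7\alpha=0$. By Cartan's formula,
\[
(\gamma+2)\alpha=dY+E\ip d\alpha .
\]
The $1$-form $Y$ is harmonic, so both summands lie in $\cH_\gamma$. The second has no $dr$ component, so it equals $r^{\gamma+2}\eta$ for a $2$-form $\eta$ on $\Sg$, and $\eta$ is coclosed by (i). The first summand restricts to an exact form on $\Sg$. The two summands are therefore orthogonal. Since $\alpha$ is orthogonal to the closed form $dY$, we get $dY=0$.

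Hence $\alpha$ is a multiple of $r^{\gamma+2}\eta$, where $\eta$ is coclosed, primitive and of type $(1,1)$, with eigenvalue $(\gamma+2)(\gamma+3)\le12$. Stability gives $\alpha=0$.
\end{proof}

For a stable cone, let $\gamma_->-1$ be the least rate $\gamma\ge-\frac52$ with $\cH_\gamma\ne0$, and let $\gamma_+$ be the least such rate greater than $1$. Define
\[
\nu_0(C)=\min\{1,\ 1+\gamma_-,\ \gamma_+-1\}>0 .
\]
When there are several cones, $\nu_0$ is the minimum of these numbers.

\section{Short-time existence}\label{s:exist}

We work with triples $u=(\beta,W,\xi)$, consisting of a $2$-form with $\beta(0)=0$, a vector field and a $1$-form. Put
\begin{gather*}
L_\vp u=\dd_t\beta-D\tau_\vp(d\beta)-W\ip\vp-d\xi,\\
\|u\|_w=\|d\beta\|_{k+1,w}+\|\dd_t\beta\|_{k,w/\rho}+\|W\|_{k,w/\rho}+\|\xi\|_{k+1,w}.
\end{gather*}
Applying $d$ shows that $(\vp_0+d\beta,W)$ solves \eqref{eq:flow} whenever
\begin{equation}\label{eq:fixed}
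L_{\vp_0}u=\tau(\vp_0)+N(d\beta,W).
\end{equation}

\subsection{A right inverse on the cone}
For $-1\le\lambda\le\nu$ define
\[
w_\lambda=r^\nu(r^2+t)^{(\lambda-\nu)/2}.
\]
Note that $w_\nu=r^\nu$ and $w_0\le1$.

\begin{prop}\label{prop:cone}
Let $C$ be stable, $0<\nu<\nu_0$, $k\ge2$ and $0<T\le\infty$. There is a linear operator $R_C$ such that, for all $\lambda\in[-1,\nu]$ and all $2$-forms $f\in C^k_{w_\lambda/r}$,
\[
L_{\vp_C}R_Cf=f,\qquad\|R_Cf\|_{w_\lambda}\le K\|f\|_{k,w_\lambda/r}.
\]
The constant $K$ is independent of $T$ and $\lambda$, and $R_C$ commutes with parabolic dilations. If $T\le1$, then on each compact annulus $\Omega$ the components of $R_Cf$ satisfy
\begin{equation}\label{eq:small}
\sup_t\big(\|\beta\|_{C^{k+1,1/2}(\Omega)}+\|\xi\|_{C^{k,1/2}(\Omega)}\big)\le K_\Omega\sqrt T\,\|f\|_{k,w_\lambda/r}.
\end{equation}
\end{prop}

\begin{proof}
Write $w=w_\lambda$. Choose an orthonormal basis $\alpha_1,\dots,\alpha_J$ of $\bigoplus_{-5/2\le\gamma\le1}\cH_\gamma$, with $\alpha_j$ of rate $\gamma_j\in(-1,1]$. Write $\alpha_j=X_j\ip\vp_C+\hat\alpha_j$ as in Proposition \ref{prop:modes}. Orthogonal projection on each level set of $r$ gives
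\[
f=f^\perp+\sum_jg_j(r,t)\alpha_j,\qquad f^\perp\in C^k_{w/r},\quad g_j\in C^k_{r^{-\gamma_j-1}w}.
\]
All estimates below are linear in $\|f\|_{k,w/r}$.

\emph{Step 1: the high modes.} On the span of the high modes, $\cA_2\ge\gamma_+(\gamma_++5)$. The exponents $(1+\nu,1+\lambda)$ are admissible in the sense of Appendix \ref{app}, because $0\le1+\lambda\le1+\nu<\gamma_+$. Lemma \ref{lem:heat} gives $\alpha^\perp\in C^{k+2}_{rw}$ with $\alpha^\perp(0)=0$ and $(\dd_t+\Delta)\alpha^\perp=f^\perp$.

\emph{Step 2: the low modes.} Put $n_j=6+2\gamma_j>4$. The equation $(\dd_t+\Delta)(b_j\alpha_j)=g_j\alpha_j$ reads
\[
\dd_tb_j=b_j''+\frac{n_j}{r}b_j'+g_j .
\]
We first solve for $p_j=b_j'$, which should satisfy
\[
\dd_tp_j=p_j''+\frac{n_j}{r}p_j'-\frac{n_j}{r^2}p_j+g_j',\qquad p_j|_{t=0}=0 .
\]
In the notation of the appendix, $P(s)=(1-s)(s+n_j)$. The exponents $(\nu-\gamma_j,\lambda-\gamma_j)$ are admissible, since $-2\le\lambda-\gamma_j\le\nu-\gamma_j<1$. So there is a solution $p_j\in C^{k+1}_{r^{-\gamma_j}w}$. Define
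\[
b_j=\int_0^t\Big(p_j'+\frac{n_j}{r}p_j+g_j\Big)\,dt .
\]
Then $b_j'=p_j$, the function $b_j$ solves its equation, and $\dd_tb_j\in C^k_{r^{-\gamma_j-1}w}$. Thus $\alpha=\alpha^\perp+\sum b_j\alpha_j$ solves $\dd_t\alpha+\Delta\alpha=f$. We have no decay estimate for $b_j$ itself as $r\to0$, and we shall not need one.

\emph{Step 3: the change of gauge.} Let $Z=\sum b_jX_j$, and define $R_Cf=(\beta,W,\xi)$ by
\[
\beta=\alpha-Z\ip\vp_C,\qquad W=-V(d\alpha)-\dd_tZ,\qquad\xi=-d^*\alpha-c_0\,a(d\alpha).
\]
Diffeomorphism invariance gives $D\tau_{\vp_C}(d(Z\ip\vp_C))=\cL_Z\tau(\vp_C)=0$. By \eqref{eq:lin},
\begin{align*}
\dd_t\beta-D\tau_{\vp_C}(d\beta)&=\dd_t\alpha+d^*d\alpha-\big(V(d\alpha)+\dd_tZ\big)\ip\vp_C-c_0\,d\,a(d\alpha)\\
&=f+W\ip\vp_C+d\xi .
\end{align*}
So $L_{\vp_C}R_Cf=f$.

\emph{Step 4: the bounds.} We have $\beta=\alpha^\perp+\sum b_j\hat\alpha_j$ with each $\hat\alpha_j$ closed. Therefore
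\[
d\beta=d\alpha^\perp+\sum_jp_j\,dr\wedge\hat\alpha_j\in C^{k+1}_w .
\]
By Proposition \ref{prop:modes}(i), the terms containing an undifferentiated $b_j$ also drop out of $V(d\alpha)$, $d^*\alpha$ and $a(d\alpha)$. The remaining terms, together with $\dd_t\beta$ and $\dd_tZ$, are bounded as required by Steps 1 and 2.

On a compact annulus, $\alpha^\perp$ and the $b_j$ are bounded in $C^{k+2,1/2}$. They vanish at $t=0$, so they are $O(T)$ in $C^{k,1/2}$. Interpolation gives \eqref{eq:small}. The uniqueness statement in Lemma \ref{lem:heat} shows that $R_C$ is linear, is independent of $\lambda$, and commutes with dilations.
\end{proof}

\subsection{A right inverse on $M$}
For the rest of this section the cones are stable, $0<\nu<\nu_0$, and $\vp_0$ is CS of rate $\nu$. We take $w=\rho^\nu$ and abbreviate $\|f\|=\|f\|_{k,\rho^{\nu-1}}$ and $\|u\|=\|u\|_{\rho^\nu}$.

\begin{prop}\label{prop:M}
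There are $T_0,K_0>0$ such that, for all $T\le T_0$, the operator $L_{\vp_0}$ has a linear right inverse $R$ on $M\times[0,T]$ with $\|Rf\|\le K_0\|f\|$.
\end{prop}

\begin{proof}
For small $\delta$, choose radial cutoff functions as follows. The function $\chi_1$ equals $1$ on $\{\rho\le\delta\}$ and is supported in $\{\rho\le2\delta\}$, and $\chi_2=1-\chi_1$. The function $\tilde\chi_1$ equals $1$ on $\{\rho\le3\delta\}$ and is supported in $\{\rho\le4\delta\}$. The function $\tilde\chi_2$ equals $1$ on $\{\rho\ge\delta/2\}$ and is supported in $\{\rho\ge\delta/4\}$. Their scale-invariant norms are bounded independently of $\delta$.

Choose a complete metric of bounded geometry on $M$ that agrees with $g_{\vp_0}$ on $\{\rho\ge\delta/8\}$. Using its Hodge Laplacian, solve $\dd_t\alpha+\Delta\alpha=\chi_2f$ with $\alpha(0)=0$, and put
\[
u_2=\big(\alpha,\ -V(d\alpha),\ -d^*\alpha-c_0\,a(d\alpha)\big).
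\]
As in Step 3 above, $L_{\vp_0}u_2=\chi_2f+\tau(\vp_0)*d\alpha$ on the support of $\tilde\chi_2$. The estimates recalled in Appendix \ref{app} bound $\alpha$ in $C^{k+2,1/2}$ by $K_\delta\|f\|$. By interpolation, $\alpha$ is bounded in $C^{k+1,1/2}$ by $K_\delta\sqrt T\|f\|$.

Let $u_1=R_C(\chi_1f)$ on each cone, and define $R'f=\tilde\chi_1u_1+\tilde\chi_2u_2$. The commutator of a cutoff with $L$ involves only $\beta$, $\nabla\beta$ and $\xi$ on a compact annulus. By \eqref{eq:small} and the bound on $\alpha$, these terms have norm at most $K_\delta\sqrt T\|f\|$. For the same reason,
\[
\|\tilde\chi_1u_1\|\le(K+K_\delta\sqrt T)\|f\|,
\]
with $K$ independent of $\delta$. On triples supported in $\{\rho\le4\delta\}$, the operator $L_{\vp_0}-L_{\vp_C}$ has norm at most $K\delta^\nu$. Altogether,
\[
\|L_{\vp_0}R'f-f\|\le(K\delta^\nu+K_\delta\sqrt T)\|f\|,\qquad\|R'f\|\le K_\delta\|f\|.
\]
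Choose $\delta$ and then $T_0$ so that the first factor is at most $\frac12$. Then $R=R'(L_{\vp_0}R')^{-1}$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}
Let $u=(\beta,W,\xi)$ and $\theta=d\beta$. Since $\theta=d\int_0^t\dd_t\beta\,dt$, we have
\[
|\theta|_{k-1;x}\le KT\rho^{\nu-2}\|u\|,\qquad|\theta|_{k+1;x}\le\rho^\nu\|u\|.
\]
Interpolation gives $|\theta|_{k;x}\le K\min\{\sqrt T\rho^{\nu-1},\rho^\nu\}\|u\|$. As $\nu<1$, it follows that
\begin{equation}\label{eq:gain}
\|\theta\|_{k,1}\le KT^{\nu/2}\|u\| .
\end{equation}

For $f\in C^k_{\rho^{\nu-1}}$ write $Rf=(\beta,W,\xi)$ and define
\[
\Phi(f)=\tau(\vp_0)+N(d\beta,W).
\]
The norm $\|\tau(\vp_0)\|$ is finite because the cones are torsion-free. By \eqref{eq:N} and \eqref{eq:gain}, the Lipschitz constant of $\Phi$ on the ball $\{\|f\|\le2\|\tau(\vp_0)\|\}$ is $O(T^{\nu/2})$. For small $T$, the map $\Phi$ is therefore a contraction of this ball. If $f$ is its fixed point, then $u=Rf$ solves \eqref{eq:fixed}. The closed form $\vp_0+d\beta$ is positive by \eqref{eq:gain}, so $(\vp_0+d\beta,W)$ is a CS flow of rate $\nu$. \qed

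\section{Long-time existence and stability}\label{s:stab}

\subsection{Cutting off the initial data}
Let $\theta_0=\vp_0-\vp_C$ be as in Theorem \ref{thm:stab}. In the product coordinates on $(0,\infty)\times\Sg$, put
\[
\beta_0=\int_0^r\dd_r\ip\theta_0\,dr .
\]
The restriction of $\theta_0$ to $\{r\}\times\Sg$ is $O(r^3)$ as a form on $\Sg$, so $d\beta_0=\theta_0$. Moreover $|\nabla^j\beta_0|\le K\epsilon r^{1-j}$ for $j\le k+3$.

Choose a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty]$, and set
\[
\beta_b=\chi(r^2/t)\beta_0,\qquad\theta_b=d\beta_b,\qquad f_b=D\tau_{\vp_C}(\theta_b)-\dd_t\beta_b .
\]
These forms are supported in $\{r^2\ge t\}$, where $w_\lambda$ is comparable to $r^\lambda$. Hence
\begin{equation}\label{eq:data}
\|\theta_b\|_{k+1,w_0}+\|f_b\|_{k,w_0/r}\le K\epsilon .
\end{equation}
Under the hypothesis of Theorem \ref{thm:stab}(i), the same norms with $w_\lambda$ in place of $w_0$ are finite.

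\subsection{Proof of Theorem \ref{thm:stab}}
Take $T=\infty$. For $f\in C^k_{w_0/r}$ write $R_Cf=(\beta,W,\xi)$ and define
\[
\Phi(f)=f_b+N(\theta_b+d\beta,W),
\]
with $N$ formed using the background $\vp_C$. If $\Phi(f)=f$, then $\vp=\vp_C+\theta_b+d\beta$ and $W$ solve \eqref{eq:flow}, and $\vp(0)=\vp_0$.

Since $w_0\le1$, we have $\|\theta\|_{k,1}\le\|\theta\|_{k+1,w_0}$. By \eqref{eq:N}, \eqref{eq:data} and Proposition \ref{prop:cone}, $\Phi$ is a contraction of a ball of radius $K\epsilon$, provided $\epsilon_0$ is small. Its fixed point gives the solution and the stated estimate.

To prove (i), consider the iterates $f_i=\Phi^i(0)$. Apply \eqref{eq:N} with $w=w_\lambda$ and $(\theta',W')=0$. This gives
\[
\|f_{i+1}\|_{k,w_\lambda/r}\le K'+K\epsilon\|f_i\|_{k,w_\lambda/r},
\]
where $K'$ depends on the data and $K$ is independent of $\lambda$. For small $\epsilon_0$ the iterates are bounded in this norm, and so is their limit. Hence $|\vp-\vp_C|=O(w_\lambda)$, and $w_\lambda\le t^{\lambda/2}$.

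To prove (ii), let $\delta_c$ denote dilation by $c>0$. If $\delta_c^*\vp_0=c^3\vp_0$ for all $c$, then $\Phi$ commutes with the maps $f(t)\mapsto c^{-1}\delta_c^*f(c^2t)$. These are isometries of $C^k_{w_0/r}$, so the fixed point is invariant under them. Thus $\vp(t)=t^{3/2}\delta_{1/\sqrt t}^{\,*}\,\vp(1)$. Differentiating at $t=1$ gives the soliton equation
\[
\Delta_\vp\vp=\tfrac32\vp-\cL_{E/2+W}\vp .
\]
The asymptotic cone is $\vp_0$, because $\vp(t)\to\vp_0$ locally as $t\to0$. \qed

\section{Non-existence}\label{s:non}

We work near one singular point, on a region $\{r<r_0\}$ of its cone. Let $\eta$ be a coclosed primitive $(1,1)$-form of unit $L^2$ norm, with $\Delta_\Sg\eta=\mu\eta$ and $\mu\le12$. Write $\mu=\kappa(\kappa+1)$, so that $0\le\kappa\le3$. Fix a cutoff $\chi(r)$, equal to $1$ near $0$ and supported in $\{r<r_0\}$.

\subsection{The component along $\eta$}
For a $2$-form $B$ on the cone, define
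\[
\av{B}(r)=\int_\Sg\langle B|_{\{r\}\times\Sg},\eta\rangle ,
\]
using the metric of $\Sg$. Then $|\av B|\le Kr^2\sup_{\{r\}\times\Sg}|B|$. Since $\eta$ lies in $\Lambda^2_{14}$ and is coclosed, we have
\begin{equation}\label{eq:proj}
\av{X\ip\vp_C}=0,\qquad\av{d\xi}=0,\qquad\av{\dd_r\ip dB}=\av{B}'
\end{equation}
for every vector field $X$ and $1$-form $\xi$. For a bounded closed $3$-form $\theta$, put
\[
b[\theta](r)=\int_0^r\av{\dd_r\ip\theta}\,dr,\qquad\mathcal Db=b''+\frac2rb'-\frac{\mu}{r^2}b .
\]

\begin{lem}\label{lem:proj}
If $\theta$ is closed and bounded, then $\av{D\tau_{\vp_C}(\theta)}=\mathcal D\,b[\theta]$.
\end{lem}

\begin{proof}
Write $\theta=dr\wedge\sigma_r+\theta_r$, with $\sigma_r$ and $\theta_r$ forms on $\Sg$. The tangential part of $-d^*\theta$ is $r^{-2}\dd_r(r^2\sigma_r)-r^{-2}d_\Sg^*\theta_r$. Let $q=\int_\Sg\langle\theta_r,d\eta\rangle$. Closedness gives $\dd_r\theta_r=d_\Sg\sigma_r$, so $q'=\mu\,b[\theta]'$. Both $q$ and $b[\theta]$ vanish at $r=0$, so $q=\mu\,b[\theta]$. The remaining terms of \eqref{eq:lin} contribute nothing, by \eqref{eq:proj}.
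\end{proof}

\subsection{A singular test function}
For $s>0$ define
\[
\zeta(r,s)=\int_0^sr^\kappa t^{-\kappa-3/2}e^{-r^2/4t}\,dt,\qquad I_s(b)=\int_0^{\infty}\chi\,b\,\zeta(r,s)\,r^2dr .
\]
The integrand in the definition of $\zeta$ is $r^\kappa$ times the radial heat kernel in dimension $2\kappa+3$. Hence $\dd_s\zeta=\mathcal D\zeta$. Moreover $\zeta$ is $r^{-\kappa-1}$ times a positive function of $r^2/s$, and
\[
\zeta+r|\zeta'|\le Kr^{-\kappa-1}e^{-r^2/8s}.
\]
By scaling, for each $\sigma>\kappa-2$ there is $c_\sigma>0$ such that
\begin{equation}\label{eq:scale}
I_s(r^\sigma)=(c_\sigma+o(1))\,s^{(\sigma+2-\kappa)/2}\qquad\text{as }s\to0 .
\end{equation}

\begin{lem}\label{lem:dual}
Suppose that $\dd_tb=\mathcal Db+e$ on $(0,r_0)\times[0,T]$, and that $|b|+r|b'|\le Kr^\sigma$ for some $\sigma>\kappa$. Then for small $s$ and some $c>0$,
\[
|I_s(b(\cdot,0))|\le\int_0^sI_{s-t}\big(|e(\cdot,t)|\big)\,dt+O(e^{-c/s}).
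\]
\end{lem}

\begin{proof}
Differentiate $I_{s-t}(b(\cdot,t))$ in $t$. The operator $\mathcal D$ is formally self-adjoint with respect to $r^2dr$. The boundary term at the origin is $r^2(b'\zeta-b\zeta')=O(r^{\sigma-\kappa})$, which tends to zero. The terms involving derivatives of $\chi$ are $O(e^{-c/s})$. Integrate over $0\le t\le s$ and use $\zeta(\cdot,0)=0$.
\end{proof}

The hypothesis $\sigma>\kappa$ is the extra boundary condition. A typical solution of $\dd_tb=\mathcal Db$ is of size $r^\kappa$ at the origin.

\subsection{Proof of Theorem \ref{thm:main}(b)}
For a CS structure $\vp_0$ of rate $\nu$, put $\theta_0=\vp_0-\vp_C$ and
\[
\Lambda(\theta_0)=\limsup_{s\to0}\,s^{-(5+\nu-\kappa)/2}\,|I_s(b[\theta_0])| .
\]
Since $b[\theta_0]=O(r^{3+\nu})$, equation \eqref{eq:scale} shows that $\Lambda$ is a continuous seminorm in $\theta_0$. The exact form
\[
\theta_\nu=d(\chi r^{3+\nu}\eta)
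\]
has rate $\nu$ and satisfies $b[\theta_\nu]=\chi r^{3+\nu}$, so $\Lambda(\theta_\nu)>0$. If $\Lambda(\theta_0)=0$, then $\Lambda(\theta_0+\epsilon\theta_\nu)>0$ for all $\epsilon\ne0$. The set $\{\Lambda>0\}$ is therefore open and dense.

Suppose that $(\vp,W)$ is a CS flow from $\vp_0$ of rate $\nu'>\nu/2$. We may assume that $\nu'\le\nu$. Put $\theta=\vp-\vp_C$ and $b=b[\theta]$, so that $|b|+r|b'|=O(r^{3+\nu'})$. We have $\dd_t\theta=dB$, where
\[
B=D\tau_{\vp_C}(\theta)+W\ip\vp_C+N(\theta,W).
\]
Here $\av B=O(r^{1+\nu'})$ tends to zero at the vertex. So \eqref{eq:proj} and Lemma \ref{lem:proj} give
\[
\dd_tb=\av B=\mathcal Db+e,\qquad e=\av{N(\theta,W)}=O(r^{1+2\nu'}).
\]
Since $3+\nu'>3\ge\kappa$, Lemma \ref{lem:dual} applies. With \eqref{eq:scale} it gives
\[
I_s(b[\theta_0])=O\big(s^{(5+2\nu'-\kappa)/2}\big).
\]
As $2\nu'>\nu$, we conclude that $\Lambda(\theta_0)=0$. \qed

\subsection{Proof of Theorem \ref{thm:main}(c)}
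By Proposition \ref{prop:modes}(ii) we may take $\eta$ harmonic, so that $\mu=\kappa=0$. To exclude every positive rate we use the torsion, because the error terms in its evolution equation are linear in $\tau$. Define
\[
\Lambda'(\theta_0)=\limsup_{s\to0}\,s^{-(3+\nu)/2}\,|I_s(\mathcal D\,b[\theta_0])| .
\]
This is again a continuous seminorm. Near the vertex $\mathcal D\,b[\theta_\nu]=(3+\nu)(4+\nu)r^{1+\nu}$, so $\Lambda'(\theta_\nu)>0$. Hence $\{\Lambda'>0\}$ is open and dense.

Suppose that $(\vp,W)$ is a CS flow from $\vp_0$ of rate $\nu'>0$. We may assume that $\nu'<\min\{1,\nu\}$. We shall show that $\Lambda'(\theta_0)=0$. By \eqref{eq:tau}, the torsion satisfies
\begin{equation}\label{eq:F}
\dd_t\tau+\Delta_C\tau=\mathcal F\tau,\qquad|\mathcal F\alpha|_{0;x}\le Kr^{\nu'-2}|\alpha|_{2;x},
\end{equation}
where $\mathcal F$ is a linear second-order operator whose coefficients depend on the solution.

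\emph{Step 1: an improved bound for $\tau$.} Let
\[
\gamma=-2-\tfrac{\nu'}2,\qquad w^{t_0}=r^\gamma(r^2+t+t_0)^{(\nu-1-\gamma)/2},\qquad0\le t_0\le1 .
\]
By Proposition \ref{prop:modes}(ii), Lemma \ref{lem:heat} applies to all $2$-forms with $m=-6$. Then $P(\gamma)=-(\gamma+2)(\gamma+3)>0$, so the exponents $(\gamma,\nu-1)$ are admissible.

Let $\tilde\tau$ be $\tau$ multiplied by a cutoff that equals $1$ on $\{r\le\delta\}$ and is supported in $\{r\le2\delta\}$. Since $|\tau|_{2;x}=O(r^{\nu'-1})$, the norm $\|\tilde\tau\|_{2,w^{t_0}}$ is finite for $t_0>0$. The initial value has norm bounded independently of $t_0$, since $|\tau(\vp_0)|_{2;x}=O(r^{\nu-1})$. The terms involving derivatives of the cutoff are bounded and supported in $\{\delta\le r\le2\delta\}$. Lemma \ref{lem:heat} and \eqref{eq:F} therefore give
\[
\|\tilde\tau\|_{2,w^{t_0}}\le K\delta^{\nu'}\|\tilde\tau\|_{2,w^{t_0}}+K_\delta,
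\]
with $K$ independent of $\delta$ and $t_0$, and $K_\delta$ independent of $t_0$. Fix $\delta$ small, absorb the first term, and let $t_0\to0$. We obtain $|\tau|_{2;x}\le Kw^0$ near the vertex.

\emph{Step 2: the pairing.} Put $b=\av\tau$. Pair \eqref{eq:F} with forms $h(r)\eta$, for $h$ of compact support, and use \eqref{eq:radial}. This gives $\dd_tb=\mathcal Db+e$ with $e=\av{\mathcal F\tau}$. By Step 1,
\[
|e|\le Kr^{\nu'}w^0=Kr^{-2+\nu'/2}(r^2+t)^{(\nu+1+\nu'/2)/2}.
\]
We also have $|b|+r|b'|=O(r^{1+\nu'})$, so Lemma \ref{lem:dual} applies. Near $r=0$ the integrand $|e|\zeta r^2$ is $O(r^{-1+\nu'/2})$, which is integrable. Parabolic scaling then gives
\[
I_s(\av{\tau(\vp_0)})=O\big(s^{(3+\nu+\nu')/2}\big).
\]
By Lemma \ref{lem:proj}, $\av{\tau(\vp_0)}=\mathcal D\,b[\theta_0]+O(r^{1+2\nu})$. By \eqref{eq:scale}, the remainder contributes $O(s^{(3+2\nu)/2})$ to $I_s$. Hence $\Lambda'(\theta_0)=0$. \qed

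\medskip
For example, on the cone over $\mathbb{CP}^3$, the explicit closed $G_2$-structure $\vp_C+\epsilon\,d(\chi r^{3+\nu}\eta)$ admits no CS flow, for any $\nu>0$ and any small $\epsilon\ne0$.

\appendix
\section{Linear theory for the heat equation on a cone}\label{app}

\subsection{Local estimates}
We use parabolic Schauder estimates with H\"older continuity in the space variables only; see \cite{Kn} and \cite[Chapter 5]{Lu}. Consider a linear parabolic system $\dd_tu+\mathcal Pu=f$ with smooth coefficients and scalar principal part. Let $B'\Subset B$ be balls. On an interior time interval,
\[
\sup_t\|u\|_{C^{j+2,1/2}(B')}\le K\sup_t\big(\|f\|_{C^{j,1/2}(B)}+\|u\|_{L^2(B)}\big),
\]
where the supremum on the right is over an interval that extends a definite amount further into the past. The estimate holds up to $t=0$ if $\|u(0)\|_{C^{j+2,1/2}(B)}$ is added on the right.

In particular, on a complete manifold of bounded geometry, the Cauchy problem for $\dd_t+\Delta$ with zero initial data and $f\in C^j_1$ is solvable in $C^{j+2}_1$. The bound is uniform for $T\le1$.

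\subsection{Weighted estimates}
Let $\mathcal P=-\dd_r^2-\frac nr\dd_r+r^{-2}\cA$, in one of the following two situations:
\begin{itemize}
\item $\cA=m$ is a constant, and $\mathcal P$ acts on functions of $r$;
\item $n=6$, and $\cA$ is the restriction of $\cA_2$ to the closed span of its eigenforms with eigenvalue at least $m$.
\end{itemize}
Put $P(s)=m-s(s+n-1)$. Call a pair $(s,s')$ \emph{admissible} if $P(s)>0$ and either $s'\ge s$ or $P(s')>0$.

\begin{lem}\label{lem:heat}
Let $(s,s')$ be admissible, $t_0\ge0$, $j\ge0$ and $0<T\le\infty$. Put
\[
w=r^s(r^2+t+t_0)^{(s'-s)/2}.
\]
Given $f\in C^j_{w/r^2}$ and $u_0\in C^{j+2}_{w(\cdot,0)}$, there is a unique $u\in C^{j+2}_w$ with $\dd_tu+\mathcal Pu=f$ and $u(0)=u_0$. It satisfies
\[
\|u\|_{j+2,w}+\|\dd_tu\|_{j,w/r^2}\le K\big(\|f\|_{j,w/r^2}+\|u_0\|_{j+2,w(\cdot,0)}\big).
\]
The constant is independent of $T$ and $t_0$, and is locally uniform in $(s,s')$. Solutions obtained from different admissible weights coincide.
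\end{lem}

\begin{proof}
Let $\ell=\dd_t-\dd_r^2-\frac nr\dd_r+\frac m{r^2}$. For a solution $u$, let $U(r,t)$ denote $|u|$ in the first situation and $\|u(r,\cdot,t)\|_{L^2(\Sg)}$ in the second. Define $F$ from $f$ in the same way. By the Cauchy--Schwarz inequality, $\ell U\le F$ wherever $U>0$.

For $A>0$ set
\[
\tilde w=r^s\big(r^2+A(t+t_0)\big)^{(s'-s)/2},\qquad y=\frac{r^2}{r^2+A(t+t_0)}\in(0,1].
\]
The weight $\tilde w$ is comparable to $w$. Direct computation gives
\[
\frac{r^2\ell\tilde w}{\tilde w}=P\big(s+(s'-s)y\big)+\tfrac12A(s'-s)y-2(s'-s)y(1-y).
\]
If $s'\ge s$, the right-hand side is at least $P(s)$ when $A$ is large. If $s'<s$, the last term is nonnegative and $P$ is concave, so the right-hand side is at least $\frac12\min\{P(s),P(s')\}$ when $A$ is small. In both cases $\ell\tilde w\ge c\,\tilde w/r^2$ with $c>0$.

Solve the Dirichlet problem on $\{1/i\le r\le i\}$, with $f$ and $u_0$ cut off radially near the boundary. The spectral projections of $\cA_2$ commute with this problem, so in the second situation the solution remains in the given subspace. The maximum principle gives
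\[
U\le K\big(\|f\|_{0,w/r^2}+\|u_0\|_{0,w(\cdot,0)}\big)\,w,
\]
uniformly in $i$. On a backward parabolic cylinder of size $r$ about $(r,t)$, the values of $w$ are comparable to one another. Rescaling the local estimates to such cylinders and letting $i\to\infty$ gives a solution with the stated bound.

For uniqueness, let $u$ be the difference of two solutions, each controlled by some admissible weight. On a bounded time interval, $U\le K(r^{s_1}+r^{s_2})$ for some $s_1\le s_2$ with $P(s_1)>0$. Choose $\hat s<s_1$ with $P(\hat s)>0$, and choose $\hat s'>s_2$. Let $\hat w$ be the barrier constructed above for $(\hat s,\hat s')$, with $t_0=1$. Then $U/\hat w\to0$ uniformly in $t$, both as $r\to0$ and as $r\to\infty$. The maximum principle gives $U\le\epsilon\hat w$ for every $\epsilon>0$, so $u=0$.
\end{proof}

\end{document}
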